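# A short proof of the Conlon–Lee conjectures on longer subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be even, and let $F^{k-1}$ be obtained from a multigraph $F$ by replacing each edge with a path of length $k$. Janzer proved that $\mathrm{ex}(n,F^{k-1})=O(n^{1+1/k})$, and that the exponent can be lowered when $F$ is simple. We give a short, self-contained proof of both statements. It rests on estimating, in two ways, the probability that a random closed walk of length $2k$ repeats a vertex.

## 1. Introduction

Multigraphs have no loops. For a multigraph $F$, let $F^{k-1}$ be the graph obtained by replacing the edges of $F$ with internally vertex-disjoint paths of length $k$. Let $\mathrm{ex}(n,H)$ be the largest number of edges in an $n$-vertex graph with no copy of $H$. We prove the following.

**Theorem 1.** *Let $k\ge2$ be even and let $F$ be a multigraph on $t\ge 2$ vertices. Put $H=F^{k-1}$, $h=|V(H)|$ and $C=(kth)^2$.*

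**(a)** $\mathrm{ex}(n,H)\le C\,n^{1+1/k}$.

**(b)** *If $F=K_t$, then $\mathrm{ex}(n,H)\le 2C\,n^{1+1/k-\varepsilon}$, where $\varepsilon=1/(k^2 3^t)$.*

Every simple graph is contained in some $K_t$. So (b) gives $\mathrm{ex}(n,F^{k-1})=O(n^{1+1/k-\varepsilon})$ for every simple graph $F$.

### Previous results

Apart from the explicit constants, both statements were conjectured by Conlon and Lee [4] and proved by Janzer [7]. Earlier, for simple $F$, Jiang and Seiver [12] had obtained the exponent $1+16/k$. Conlon, Janzer and Lee [3] improved this to $1+2/k-\varepsilon$ and settled the case of simple bipartite $F$. For $k=2$, part (a) follows from work of Füredi [5] and of Alon, Krivelevich and Sudakov [1]. Part (b) for $k=2$ is due to Conlon and Lee [4], and Janzer [6] obtained $\varepsilon=1/(4t-6)$ in that case, which is better than our value. A construction of Conlon [2] shows that the exponent in (a) is best possible.

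The proof in [7] is the simplest one we know of for general $k$. It first passes to an almost-regular subgraph and sets up the recursive hierarchy of admissible and good paths from [3]. It controls paths of length at most $k/2$ by one embedding argument. It controls longer paths by a different argument, using $(i,j)$-rich pairs and Ramsey's theorem. The later extension of (a) to unbalanced bipartite host graphs by Jiang and Longbrake [11] follows the same general strategy.

### What is new

Our proof needs no regularisation, no hierarchy of paths, no distinction between short and long paths, and no Ramsey theory. It uses the spectral theorem for symmetric matrices, standard convexity inequalities and the union bound.

The new observation is as follows. When $k$ is even, two opposite vertices of a random closed walk of length $2k$ are independent and identically distributed, once we condition on the two vertices halfway between them. In an $H$-free graph, they therefore fail with constant probability to be joined by many disjoint paths of length $k$. This forces the closed walk to repeat a vertex with constant probability. The result is a trace inequality, Proposition 3, which gives (a) at once and gives (b) after a short count of cliques.

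The proof also yields a constant that is polynomial in $k$ and $h$, and a larger $\varepsilon$ than [7], where the argument requires $\varepsilon<(3\cdot5^k)^{-t}$.

### Ideas taken from earlier work

Bounding the number of degenerate closed walks in order to find cycles and theta graphs is a method of Janzer [8]. It was applied to rainbow subdivisions in [10], and streamlined by Kim, Lee, Liu and Tran [13] and by Janzer and Sudakov [9]. We use the degree weights of [9]. Steps 2 and 3 of Proposition 3 are versions of arguments from these papers. Applying Turán's theorem to well-connected pairs, and finding cliques in a locally dense auxiliary graph, are ideas from [4, 6, 7]. Everything we use from these sources is proved below.

## 2. Set-up

A graph with $n$ vertices and $e>0$ edges has a subgraph of minimum degree at least $e/n$. So from now on let $G$ be an $H$-free graph with vertex set $V$, $|V|=n$, and minimum degree $\delta\ge1$. It suffices to prove that
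$$\delta\le Cn^{1/k},\qquad\text{and that}\qquad \delta\le 2Cn^{1/k-\varepsilon}\ \text{ if }F=K_t .$$

Let $P$ be the transition matrix of the simple random walk on $G$. Thus $P(x,y)=1/d(x)$ if $xy$ is an edge, and $P(x,y)=0$ otherwise. The *weight* of a walk $W=u_0u_1\dots u_\ell$ is
$$w(W)=\prod_{i=0}^{\ell-1}\frac1{d(u_i)} .$$
Then $P^\ell(x,y)$ is the total weight of the walks of length $\ell$ from $x$ to $y$.

If $D$ is the diagonal matrix of degrees, then $D^{1/2}PD^{-1/2}$ is symmetric. Let $\lambda_1,\dots,\lambda_n$ be its eigenvalues, with orthonormal eigenvectors $\psi_1,\dots,\psi_n$. Conjugation by a diagonal matrix preserves diagonal entries, so
$$P^j(x,x)=\sum_i\lambda_i^j\,\psi_i(x)^2. \tag{1}$$

The central quantity is the total weight of the closed walks of length $2k$:
$$T=\operatorname{tr}P^{2k}=\sum_i\lambda_i^{2k}.$$
Since $1$ is an eigenvalue of $P$, we have $T\ge1$.

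## 3. Proof of (a)

We use a weak form of Turán's theorem.

**Lemma 2.** *Let $X,Y$ be independent, identically distributed (i.i.d.) random vertices of a $K_r$-free graph, where $r\ge2$. Then $X$ and $Y$ are non-adjacent (possibly equal) with probability at least $1/\binom r2$.*

*Proof.* Among $r$ independent copies of $X$, some two are always non-adjacent. Apply the union bound. ∎

As $T\ge1$, the next proposition gives $\delta\le Cn^{1/k}$, which proves (a).

**Proposition 3.** $T\le n\,(C/\delta)^k$.

*Proof.* Choose a closed walk $(v_i)_{i\in\mathbb Z/2k\mathbb Z}$ at random, each closed walk having probability $\frac1T\prod_i \frac1{d(v_i)}$. This distribution is invariant under rotation of the indices. Its product form also gives the following property, for every $i$.

> $(*)$ Conditional on $v_i$ and $v_{i+k}$, the two halves $v_iv_{i+1}\dots v_{i+k}$ and $v_iv_{i-1}\dots v_{i-k}$ are i.i.d.

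Let $\rho$ be the probability that $v_0,\dots,v_{2k-1}$ are not all distinct. We bound $\rho$ from below and from above. Call a pair of vertices *rich* if they are distinct and are joined by $h$ internally disjoint paths of length $k$.

**Step 1: the pair $v_0,v_k$ is not rich with probability at least $1/\binom t2$.**

The graph of rich pairs is $K_t$-free. Otherwise, map $V(F)$ onto $t$ pairwise rich vertices and embed the paths of $H$ one at a time. At each stage fewer than $h$ vertices have been used. So one of the $h$ paths joining the required pair has no used vertex in its interior, and we can continue. This produces a copy of $H$, a contradiction.

Now condition on $v_{k/2}$ and $v_{3k/2}$, using that $k$ is even. The midpoints of the two halves between these vertices are $v_k$ and $v_0$. By $(*)$, they are i.i.d. Lemma 2, applied to the graph of rich pairs, gives the claim.

**Step 2: $\rho\ge 1/\big(\binom t2\binom h2\big)$.**

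This time condition only on $v_0=x$ and $v_k=y$, where $x,y$ is not a rich pair (possibly $x=y$). Form a graph whose vertices are the walks of length $k$ from $x$ to $y$. Two walks are adjacent if together they form a cycle on $2k$ distinct vertices. This graph is $K_h$-free, because $x,y$ is not rich.

By $(*)$ and Lemma 2, the two halves from $v_0$ to $v_k$ fail to form such a cycle with conditional probability at least $1/\binom h2$. Together with Step 1, this gives the claim.

**Step 3: $\rho\le\binom{2k}2(n/T)^{1/k}/\delta$.**

Consecutive vertices of a walk are distinct. So, by rotation invariance and the union bound, it suffices to show that $\Pr(v_0=v_j)\le (n/T)^{1/k}/\delta$ for $2\le j\le 2k-2$.

Fix a vertex $x$ and put $m_s=\sum_i|\lambda_i|^s\psi_i(x)^2$. Write $j=2\theta+(2k-2)(1-\theta)$ with $\theta\in[0,1]$. Hölder's inequality gives
$$m_j\le m_2^{\theta}\,m_{2k-2}^{1-\theta}\qquad\text{and}\qquad m_{2k-j}\le m_2^{1-\theta}\,m_{2k-2}^{\theta}.$$
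Multiplying these and using (1), we get
$$P^j(x,x)\,P^{2k-j}(x,x)\le P^2(x,x)\,P^{2k-2}(x,x).$$
Also $P^2(x,x)=\sum_{y\in N(x)}\frac1{d(x)d(y)}\le\frac1\delta$. Hence
$$\Pr(v_0=v_j)=\frac1T\sum_xP^j(x,x)\,P^{2k-j}(x,x)\le\frac1{\delta T}\sum_i\lambda_i^{2k-2}\le\frac{n^{1/k}\,T^{1-1/k}}{\delta T},$$
where the last step is Hölder's inequality again. This proves the claim.

Steps 2 and 3 together give
$$\delta\,(T/n)^{1/k}\le\binom{2k}2\binom t2\binom h2\le C. \qquad ∎$$

## 4. Proof of (b)

Now let $F=K_t$. Let $\pi(x)=d(x)/(2e(G))$ be the stationary distribution of the random walk, and put
$$f(x,y)=\frac{P^k(x,y)}{\pi(y)}.$$
We have $\pi(x)P^\ell(x,y)=\pi(y)P^\ell(y,x)$ for every $\ell$, so $f$ is symmetric. Call two vertices $x,y$, possibly equal, *linked* if $f(x,y)\ge\frac12$.

Let $x_1,x_2,\dots$ be independent random vertices with distribution $\pi$. For $S\subseteq V$, define
$$q_r(S)=\Pr\big(x_1,\dots,x_r\in S,\text{ and }x_i,x_j\text{ are linked for all }1\le i<j\le r\big).$$
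We bound $q_t(V)$ from below and from above.

**Lemma 4.** *Let $p=1/(4T)$ and $b_r=(3^r-1)/2$. Then $q_r(S)\ge(p\,\pi(S))^{b_r}$ for all $r\ge1$ and $S\subseteq V$.*

*Proof.* Write $\sigma=\pi(S)$. We may assume $\sigma>0$. We first show that
$$q_2(S)\ge p\sigma^4. \tag{2}$$
By the symmetry of $f$,
$$\mathbb E\big[f(x_1,x_2)^2\big]=\sum_{x,y}P^k(x,y)P^k(y,x)=T .$$
Next, split a walk of length $k$ at its midpoint $z$. Convexity and the stationarity of $\pi$ give
$$\mathbb E\big[f(x_1,x_2)\mathbf 1_{\{x_1,x_2\in S\}}\big]=\sum_{x,y\in S}\pi(x)P^k(x,y)=\sum_z\pi(z)\Big(\sum_{y\in S}P^{k/2}(z,y)\Big)^2\ge\sigma^2 .$$
Pairs that are not linked contribute at most $\sigma^2/2$ to this expectation, so linked pairs contribute at least $\sigma^2/2$. The Cauchy–Schwarz inequality now gives $(\sigma^2/2)^2\le T\,q_2(S)$, which is (2).

We finish by induction on $r$. The case $r=1$ holds because $p\le1$. Let $S_x$ be the set of vertices of $S$ that are linked to $x$. Then (2) says that $\sum_{x\in S}\frac{\pi(x)}\sigma\,\pi(S_x)\ge p\sigma^3$. By the induction hypothesis and Jensen's inequality,
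$$q_{r+1}(S)=\sum_{x\in S}\pi(x)\,q_r(S_x)\ge\sum_{x\in S}\pi(x)\big(p\,\pi(S_x)\big)^{b_r}\ge\sigma\,(p^2\sigma^3)^{b_r}\ge(p\sigma)^{3b_r+1}.$$
Since $3b_r+1=b_{r+1}$, this completes the induction. ∎

**Lemma 5.** $q_t(V)\le4h^2/\delta$.

*Proof.* For linked $x,y$, a *bridge* from $x$ to $y$ is a random walk of length $k$ from $x$, conditioned to end at $y$. It equals a given walk $W$ of length $k$ from $x$ to $y$ with probability
$$\frac{w(W)}{P^k(x,y)}\le\frac{2\,w(W)}{\pi(y)}. \tag{3}$$
For fixed $x,y$, this probability is proportional to the product of the reciprocal degrees at the $k-1$ internal positions of $W$. So the reverse of a bridge from $x$ to $y$ is a bridge from $y$ to $x$.

Let $A$ be the event that $x_1,\dots,x_t$ are pairwise linked, so that $\Pr(A)=q_t(V)$. If $A$ occurs, join $x_i$ to $x_j$ by an independent bridge for each $i<j$. This defines a homomorphism $\varphi:H\to G$. It is never injective, since $G$ is $H$-free. By the union bound, it therefore suffices to show that, for any distinct $a,a'\in V(H)$,
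$$\Pr\big(A\text{ holds and }\varphi(a)=\varphi(a')\big)\le8/\delta. \tag{4}$$

Any two edges of $K_t$ lie on a common path with at most three edges. So $a$ and $a'$ lie on a path $a_0a_1\dots a_{\ell k}$ of $H$ that subdivides a path of $K_t$ with $\ell\le3$ edges. Say $\{a,a'\}=\{a_r,a_s\}$ with $r<s$.

Let $U=u_0u_1\dots u_{\ell k}$ be any walk in $G$, and cut it into consecutive walks $U_1,\dots,U_\ell$ of length $k$. For $\varphi$ to map our path to $U$, the $\ell+1$ relevant vertices $x_i$ must equal $u_0,u_k,\dots,u_{\ell k}$, with consecutive ones linked. The $\ell$ bridges between them must then equal $U_1,\dots,U_\ell$. So (3) gives
$$\Pr\big(A\text{ holds and }\varphi(a_j)=u_j\text{ for all }j\big)\le\pi(u_0)\prod_{i=1}^{\ell}\left(\pi(u_{ik})\cdot\frac{2\,w(U_i)}{\pi(u_{ik})}\right)\le8\,\pi(u_0)\,w(U).$$

Now $\pi(u_0)w(U)$ is the probability that the simple random walk started from $\pi$ follows $U$. Whatever its first $s-1$ steps are, that walk moves at step $s$ to the vertex it occupied at time $r$ with probability at most $1/\delta$. Summing over all $U$ with $u_r=u_s$ therefore gives (4). ∎

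To finish, put $b=b_t$. Lemmas 4 and 5 give $(4T)^{-b}\le4h^2/\delta$. Hence, by Proposition 3,
$$\delta\le4h^2(4T)^b\le4h^2\big(4C^kn/\delta^k\big)^b .$$
Since $4h^2\le2C$ and $4\le2^k$, it follows that $\delta^{kb+1}\le(2C)^{kb+1}n^b$. Finally, $kb+1\le k3^t$, so
$$\delta\le2C\,n^{\frac b{kb+1}}=2C\,n^{\frac1k-\frac1{k(kb+1)}}\le2C\,n^{\frac1k-\frac1{k^23^t}}.$$
This proves (b) and completes the proof of Theorem 1. ∎
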